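\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\def\R{\mathbb R}\def\P{\mathbb P}\def\F{\mathbb F}\def\G{\mathbb G}
\def\Fc{{\cal F}}\def\Gc{{\cal G}}\def\Kc{{\cal K}}\def\Cc{{\cal C}}
\def\Ec{{\cal E}}\def\Yc{{\cal Y}}\def\Xc{{\cal X}}\def\Uc{{\cal U}}\def\Lc{{\cal L}}
\def\Sb{{\bf S}}\def\Hb{{\bf H}}\def\Mb{{\bf M}}
\def\q{\mathfrak q}\def\1{{\bf 1}}\def\eps{\varepsilon}\def\Var{{\rm Var}}
\def\step#1{\smallskip\noindent{\bf Step #1.}}

\title{BSDEs with weak terminal condition:\\ existence without convexity}
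\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a scalar BSDE with weak terminal condition always has a minimal solution, provided that the Brownian filtration may be enlarged. The driver is random and Lipschitz, and need not be convex. The result follows from a closure theorem for one-dimensional It\^o processes: however fast the integrands $Z^n$ oscillate, every limit of the laws of $(t,W,Y^n_t,Z^n_t)$ and $(W,Y^n_T)$ is produced exactly by an ordinary integrand. Here $W$ is the whole Brownian path, and neither ellipticity nor a Markovian structure is assumed. The theorem also gives optimal controls for scalar problems with random coefficients and controlled volatility, for which the Filippov--Roxin condition cannot hold. In particular, optimal portfolios exist for non-concave utilities under non-convex constraints. Examples show that the enlargement is necessary and that the theorem fails in dimension two.
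\end{abstract}

\noindent\textbf{MSC Classification (2020)}: Primary: 60H10; 93E20; Secondary: 49J55; 60H15; 91G10

\section{Introduction}

A scalar backward stochastic differential equation (BSDE) with driver $g$ can be read forward in time. One chooses a capital $y_o$ and a control $Z$, lets
\[
Y_t=y_o-\int_0^t g(s,Y_s,Z_s)ds+\int_0^tZ_sdW_s
\]
run, and requires $Y_T$ to hit a given random variable. Bouchard, Elie and R\'eveillac \cite{BER} replaced this target by the constraint $E[\Psi(Y_T)]\ge m$, where $\Psi$ is random and non-decreasing. The resulting \emph{BSDE with weak terminal condition} is a non-linear and non-Markovian form of quantile hedging \cite{FL} and of stochastic target problems with controlled loss \cite{BET}. Later works prescribe several quantiles \cite{BCY}, or the whole law of $Y_T$ \cite{XXZ}. In each case one looks for the smallest admissible $y_o$.

This infimum was known to be attained only under convexity, or for special drivers. In \cite[Section 2.3]{BER}, both $g$ and the inverse of $\Psi$ are convex. Convexity is also the hypothesis under which optimizers are found in \cite{Du} and \cite{BCY}, while \cite{XXZ} treats particular cases.

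The obstacle is a general one in stochastic control. If $Z^n_t={\rm sign}\sin(nt)$, then $\int Z^ndW$ converges, jointly with $W$, to a Brownian motion independent of $W$. Such a limit is described by a relaxed control, here the fair mixture of $1$ and $-1$, and the driver is replaced by its average. The compactness method \cite{ENJ,HL} gives an optimal relaxed control, and returns to an ordinary one through the Filippov--Roxin convexity condition. When the coefficients depend on $W$, this condition bears on the pair $(W,Y)$, whose diffusion matrix contains both $z$ and $|z|^2$. It then holds only if the volatility is not controlled at all. The pair is also degenerate and the coefficients are path-dependent, so that the uniformly elliptic Markovian theory \cite{Kr} does not apply.

We show that, for a scalar state, nothing has to replace this condition. Every relaxed control can be exchanged for an ordinary one, on a larger probability space, \emph{without changing} the laws of $(t,W,Y_t,Z_t)$ and of $(W,Y_T)$. For instance, there is a process $Z$ with values in $\{-1,1\}$ such that each variable $\int_0^tZ_sdW_s$ is independent of the whole path of $W$.

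It follows that the solutions of a BSDE with a non-convex driver form, at the level of these laws, a closed convex set in which the solutions in the Brownian filtration are dense. The minimal values of \cite{BER} and \cite{XXZ} are therefore attained for every Lipschitz driver, and a Kantorovich duality holds. We also obtain an existence theorem for scalar control problems with random coefficients. It gives optimal portfolios for a general utility under a compact constraint. In Brownian markets, this was known for concave utilities under convex constraints \cite{CK}, and for exponential, power and logarithmic utilities under closed constraints \cite{HIM}. Our optimizers live on an extension of the Wiener space. We show that this cannot be avoided.

The proof rests on the fact that a genuine mixture of volatilities creates a noise orthogonal to $W$. Where this happens, the conditional law of $Y_t$ given $W$ diffuses. We use this diffusion to split the law into two different halves, by solving a monotone stochastic PDE for the difference of their distribution functions. Extreme points thus carry no mixture, and a Choquet decomposition concludes.

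Purification by extreme points goes back to Lyapunov and to \cite{DWW}. It is classical for Markov decision processes \cite{FP,PZ}, and extremal marginals of controlled diffusions were studied in \cite{Bo}. We use the Markovian projection of \cite{Gy} in its conditional form, see \cite{LSZ}. Our equation for two populations with a prescribed sum is reminiscent of the calibration problem of \cite{JZ}. The idea of randomizing on short time intervals, used in the Appendix, comes from \cite[Section 3.2]{BER}.

Section \ref{S2} states the closure theorem and derives the existence of minimal solutions. Section \ref{S3} contains the duality, the application to optimal control and the counterexamples. The main proof occupies Section \ref{S4}.

\medskip
We now fix the notations. Let $(\Omega,\P)$ be the Wiener space of continuous paths from $[0,T]$ to $\R^d$, with canonical process $W$ and augmented filtration $\F=(\Fc_t)$.
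\begin{itemize}
\item[-] A \emph{basis} is a probability space with a filtration $\G=(\Gc_t)$ satisfying the usual conditions and a $d$-dimensional $\G$-Brownian motion, again denoted by $W$. The $\sigma$-field $\Gc_0$ need not be trivial.
\item[-] Maps of $(t,\omega,\dots)$ are called predictable if they are so for the raw filtration of $W$. On a basis they are evaluated at $\omega=W$.
\item[-] $\Sb_p$ and $\Hb_p$ are the usual spaces of c\`adl\`ag processes and of integrands. $\Mb_2$ is the set of square integrable c\`adl\`ag martingales $M$ that are orthogonal to $W$ and satisfy $E[M_0]=0$.
\item[-] $A:=\R\times\R^d$, with generic element $a=(\beta,z)$. We write $\nu(f)$ for $\int fd\nu$ and, if $\nu$ is a probability on $A$, $\Var(\nu):=\nu(|z|^2)-|\nu(z)|^2$. Convergence of measures is weak convergence.
\item[-] Primes denote derivatives in $y$, and $\|\cdot\|$ is the norm of $L^2(\R)$.
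\end{itemize}

\section{Weak solutions and their marginals}\label{S2}

\subsection{Definitions and problem reformulation}

\textbf{Standing Assumption (H$_g$).} The map $g:[0,T]\times\Omega\times\R\times\R^d\to\R$ is predictable and uniformly Lipschitz in $(y,z)$, and $g(\cdot,0,0)\in\Hb_2$.

\begin{Definition}[Weak solution]
A \emph{weak solution} with \emph{price} $y_o\in\R$ is a basis together with $(Y,Z,M)\in\Sb_2\times\Hb_2\times\Mb_2$ such that
\[
Y_t=y_o-\int_0^tg(s,Y_s,Z_s)ds+\int_0^tZ_sdW_s+M_t,\qquad 0\le t\le T.
\]
It is a \emph{strong solution} if the basis is $(\Omega,\F,\P)$.
\end{Definition}

This is the usual BSDE with terminal value $Y_T$ in a general filtration, see \cite[Section 5]{EPQ} and \cite{BuER}. The martingale $M$ is a fair lottery. For a strong solution, $M=0$ and $y_o$ is the $g$-expectation $\Ec^g_0[Y_T]$.

Our main result does not involve $g$. To state it, we regard the drift as a part of the control.

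\begin{Definition}[System]
A \emph{system} is a basis together with $y_o\in\R$, $M\in\Mb_2$, a progressive process $\nu$ with values in the probabilities on $A$ and $E\int_0^T\nu_t(|a|^2)dt<\infty$, and the process
\[
Y_t=y_o+\int_0^t\nu_s(\beta)ds+\int_0^t\nu_s(z)dW_s+M_t .
\]
\begin{enumerate}
\item[(i)] It is \emph{strict} if the $z$-marginal of $\nu_t$ is a Dirac mass $\delta_{Z_t}$, almost everywhere.
\item[(ii)] It is \emph{relaxed} if $M-M_0$ is continuous, with bracket $\int_0^\cdot(\Var(\nu_s)+e_s)ds$ for some process $e\ge0$.
\item[(iii)] Its \emph{marginal} is the pair $\q=(q,q_T)$, where $q_T$ is the law of $(W,Y_T)$ and
\[
q(f):=E\int_0^T\!\!\int_Af(t,W,Y_t,a)\nu_t(da)dt .
\]
Its \emph{size} is $|\q|:=q_T(y^2)+q(|a|^2)$.
\end{enumerate}
\end{Definition}

Relaxed systems with $e=0$ and $M_0=0$ are the relaxed controls of \cite{ENJ}. Strict systems with $M=0$ are relaxed. A weak solution is a strict system, with $\nu_t=\delta_{(-g(t,Y_t,Z_t),Z_t)}$. Conversely, a strict system is a weak solution as soon as $q$ is carried by $\{\beta=-g(t,\omega,y,z)\}$.

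Since $Y-\int\nu(\beta)ds$ is a martingale, there is a constant $C$, depending only on $T$, such that
\begin{equation}\label{eq:size}
y_o=q_T(y)-q(\beta)\quad\mbox{ and }\quad E\Big[\sup_{t\le T}Y_t^2+M_T^2\Big]\le C|\q| .
\end{equation}
It\^o's formula gives
\begin{equation}\label{eq:Delta}
\Delta(\q):=q_T(y^2)-y_o^2-q(2y\beta+|z|^2)=
\begin{cases}E[M_T^2]&\mbox{for a strict system,}\\ E[M_0^2+\int_0^Te_tdt]&\mbox{for a relaxed system.}\end{cases}
\end{equation}

\begin{Remark}\label{rem:mix}
Given finitely or countably many systems, one can draw at time $0$ which one to run. If the average size is finite, this \emph{mixture} is a system, and its marginal is the average of the marginals. Mixtures of relaxed systems are relaxed, and mixtures of weak solutions are weak solutions.
\end{Remark}

\subsection{Purification and closure}

\begin{Theorem}[Purification]\label{thm:pur}
Let $\q$ be the limit of the marginals of a sequence of relaxed systems with bounded sizes. Then $\q$ is the marginal of a strict system. This system can be chosen so that
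\[
Z_t=\zeta(U,t,W_{\cdot\wedge t},Y_t)\quad\mbox{a.e.}
\]
for some Borel map $\zeta$ and some $\Gc_0$-measurable random element $U$.
\end{Theorem}

We prove this theorem in Section \ref{S4}.

\begin{Remark}\label{rem:pm}
The sequence can be constant. In view of \eqref{eq:Delta}, a relaxed control with $e=0$ and $M_0=0$ then has the same marginal as a strict system with $M=0$. For example, let $d=1$, let $\nu$ be the fair mixture of $\delta_{(0,1)}$ and $\delta_{(0,-1)}$, and let $Y=M$ be a Brownian motion independent of $W$. We obtain a process $Z$ with $|Z|=1$ such that $\int_0^tZ_sdW_s$ is independent of $W$ for almost every $t$, hence for every $t$ by continuity.
\end{Remark}

\begin{Theorem}[Closure]\label{thm:clo}\ 
\begin{enumerate}
\item[(i)] For each $R>0$, the marginals of the weak solutions such that $E[Y_T^2]\le R$ form a convex and compact set, on which the price is continuous.
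\item[(ii)] The marginal and the price of any weak solution are the limits of those of a sequence of strong solutions with bounded sizes.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Convexity follows from Remark \ref{rem:mix}. By Proposition \ref{prop:bsde}, the sizes are bounded on this set. Hence it is tight, and the price is continuous by \eqref{eq:size}. By Proposition \ref{prop:dens}, each of its elements is a limit of marginals of relaxed systems, with sizes bounded by a constant that does not depend on the element. The same is then true of any point $\q$ of its closure, which is therefore the marginal of a strict system by Theorem \ref{thm:pur}. Proposition \ref{prop:stable} gives $q(1\wedge|\beta+g|)=0$, so this system is a weak solution. Fatou's lemma gives $q_T(y^2)\le R$.

(ii) Let $(Y^n,\beta^n,Z^n)$ be the $\F$-adapted approximations given by Proposition \ref{prop:dens}, and set $R^n:=\beta^n+g(\cdot,Y^n,Z^n)$. By Proposition \ref{prop:stable},
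\[
E\int_0^T|R^n_t|^{3/2}dt\to q(|\beta+g|^{3/2})=0 .
\]
The pair $(Y^n,Z^n)$ solves the BSDE with driver $g-R^n$. By Proposition \ref{prop:bsde}, its distance in $\Sb_{3/2}\times\Hb_{3/2}$ to the strong solution with terminal value $Y^n_T$ tends to $0$. These strong solutions have the required properties.
\end{proof}

\subsection{Representation as a BSDE with strong terminal condition}

We now solve the problem with weak terminal condition. Let $\Psi$ be as in \cite{BER}: it is measurable, $\Psi(\omega,\cdot)$ is non-decreasing and right-continuous with values in $[0,1]\cup\{-\infty\}$, and $\Phi(\omega,x):=\inf\{y:\Psi(\omega,y)\ge x\}$ maps $[0,1]$ into $[0,1]$. The minimal value of \cite{BER} is
\[
\Yc_0(m)=\inf\big\{\Ec^g_0[\xi]:\ \xi\mbox{ is $\Fc_T$-measurable},\ 0\le\xi\le1,\ E[\Psi(\xi)]\ge m\big\},\qquad m\in[0,1].
\]
The bound $\xi\le 1$ is no restriction, by comparison.

\begin{Theorem}[Existence]\label{thm:ex}
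Let $\Cc$ be a closed set of marginals on which $q_T(y^2)$ is bounded, and which contains the marginal of a weak solution. Among the weak solutions whose marginal lies in $\Cc$, there is one of minimal price. This applies to the following constraints.
\begin{enumerate}
\item[(a)] $Y_T\le1$ and $E[\Psi(Y_T)]\ge m$. The minimal price is then $\Yc_0(m)$.
\item[(b)] $Y_T$ has a given law $\mu$ with finite second moment. The minimal price is then the infimum of $\Ec^g_0[\xi]$ over the $\Fc_T$-measurable variables $\xi$ with law $\mu$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:clo}(i). Both constraints are met by some strong solution, and (b) is closed. As for (a), it says that $q_T$ is carried by $\{\Phi(\omega,0)\le y\le1\}$ and that $q_T(\Psi^+)\ge m$. The maps $\Psi_\eps(\omega,y):=\eps^{-1}\int_0^\eps\Psi^+(\omega,y+x)dx$ are continuous in $y$ and decrease to $\Psi^+$ as $\eps\downarrow0$. Hence (a) is closed by Proposition \ref{prop:stable}.

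Let $y_o$ be the minimal price. Strong solutions are weak solutions, so it remains to approach $y_o$ by admissible strong solutions. Let $\xi^n$ be the terminal values given by Theorem \ref{thm:clo}(ii) for a minimal solution. Since $\Ec^g_0$ is Lipschitz on $L^{3/2}$, we are free to modify $\xi^n$ by a term that tends to $0$ in this space.

In case (b), the quantile function of $\xi^n$ converges in $L^{3/2}(0,1)$ to that of $\mu$. As $\Omega$ has no atom, $\xi^n$ is its own quantile function evaluated at a uniform variable. We evaluate the quantile function of $\mu$ at the same variable.

In case (a) with $m=1$, the constraint implies $Y_T\ge\Phi(\cdot,1)$, and we conclude by comparison. Let $m<1$ and set $\xi^{n,\eps}:=((\xi^n+\eps)\vee\Phi(\cdot,0))\wedge1$. We have $\Psi(\xi^{n,\eps})\ge\Psi_\eps(\xi^n)$, and Proposition \ref{prop:stable} gives
\[
\limsup_nE|\xi^{n,\eps}-\xi^n|^{3/2}\le\eps^{3/2},\qquad\liminf_nE[\Psi(\xi^{n,\eps})]\ge q_T(\Psi_\eps)\ge m .
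\]
A diagonal sequence $\xi_n$ thus satisfies $\Ec^g_0[\xi_n]\to y_o$ and $\liminf m_n\ge m$, where $m_n:=E[\Psi(\xi_n)]$. If $m_n<m$, Lyapunov's convexity theorem provides an event $S_n$ such that
\[
\P[S_n]=\frac{m-m_n}{1-m_n},\qquad E[(1-\Psi(\xi_n))\1_{S_n}]=m-m_n .
\]
Raising $\xi_n$ to $1$ on $S_n$ makes it admissible, and $\P[S_n]\to0$.
\end{proof}

\begin{Remark}
The minimal solution solves the BSDE with the original driver $g$ and the terminal value $Y_T$. Neither $g$ nor $\Phi$ is replaced by a convex envelope. The set $\Cc$ can also encode several quantile constraints, or running constraints such as $Y\ge0$ or $Z\in\Gamma$ for a closed set $\Gamma$.
\end{Remark}

\section{Main consequences and limits of the closure theorem}\label{S3}

\subsection{Dual representation}

For a bounded continuous map $\psi$ on $\Omega\times[0,1]$, consider the control problem without constraint in law
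\[
\Xc(\psi):=\sup\big\{E[\psi(W,\xi)]-\Ec^g_0[\xi]:\ \xi\mbox{ is $\Fc_T$-measurable},\ 0\le\xi\le1\big\}.
\]

\begin{Proposition}
Let $\Lc$ be a non-empty closed convex set of laws on $\Omega\times[0,1]$ with first marginal $\P$. The minimal price of the weak solutions such that $q_T\in\Lc$ equals
\[
\sup_\psi\Big(\inf_{\lambda\in\Lc}\lambda(\psi)-\Xc(\psi)\Big).
\]
\end{Proposition}

\begin{proof}
Let ${\cal S}$ be the set of the pairs $(y_o,q_T)$ of weak solutions with $0\le Y_T\le1$. It is convex and compact by Theorem \ref{thm:clo}(i), and so is $\Lc$. The minimal price is
\[
\min_{(y_o,q_T)\in{\cal S},\ \lambda\in\Lc}\ \sup_\psi\ \big(y_o-q_T(\psi)+\lambda(\psi)\big).
\]
The minimax theorem allows us to exchange the minimum and the supremum. Finally, the minimum of $y_o-q_T(\psi)$ over ${\cal S}$ is $-\Xc(\psi)$. This follows from Theorem \ref{thm:clo}(ii), since projecting the approximating terminal values on $[0,1]$ has a vanishing effect in $L^{3/2}$.
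\end{proof}

When the law $\mu$ of $Y_T$ is prescribed on $[0,1]$, the same argument with maps $\psi$ of $y$ only gives the Kantorovich formula $\sup_\psi(\mu(\psi)-\Xc(\psi))$. A formula of this type is proved for linear drivers in \cite{BCY}.

\subsection{Optimal control without convexity}

Let $\Uc$ be a compact metric space. Let $(b,\sigma,f)(t,\omega,y,u)\in\R\times\R^d\times\R$ be bounded, predictable, and continuous in $(y,u)\in\R\times\Uc$. Fix $y_o\in\R$. A \emph{weak control} is a basis together with a progressive $\Uc$-valued process $u$ and an adapted solution of
\[
Y_t=y_o+\int_0^tb(s,Y_s,u_s)ds+\int_0^t\sigma(s,Y_s,u_s)dW_s .
\]
There is no martingale $M$ here. We ask for convexity only among the actions that have the same volatility.

\medskip
\textbf{Assumption (H$_\sigma$).} For each $(t,\omega,y,z)$, the following set is convex:
\[
K(t,\omega,y,z):=\big\{(b(t,\omega,y,u),f(t,\omega,y,u)+c):\ c\ge0,\ u\in\Uc,\ \sigma(t,\omega,y,u)=z\big\}.
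\]

This holds for \emph{every} $b$ and $f$ when $\sigma$ is one-to-one in $u$. When $\sigma$ does not depend on $u$, it is the Filippov--Roxin condition.

\begin{Theorem}\label{thm:ctrl}
Let {\rm (H$_\sigma$)} hold, and assume that a weak control exists. The set $\Lc$ of the laws of $(W,Y_T)$ under weak controls is convex and compact. For every lower semicontinuous map $\Lambda:\Lc\to(-\infty,\infty]$, there is a weak control that minimizes
\[
E\int_0^Tf(t,Y_t,u_t)dt+\Lambda\big({\rm Law}(W,Y_T)\big).
\]
\end{Theorem}

\begin{proof}
Convexity is obtained by mixing. Let $(u^n,Y^n)$ be any sequence of weak controls. They define relaxed systems with $\Delta=0$ and uniformly bounded controls. Along a subsequence, their running costs converge to some $c$ and their marginals converge to some $\q$. By uniform integrability, $\Delta(\q)=0$ and the initial value is still $y_o$. Theorem \ref{thm:pur} and \eqref{eq:Delta} provide a strict system with marginal $\q$ and $M=0$.

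The maps
\[
f_j(t,\omega,y,\beta,z):=\min_{u\in\Uc}\big(f+j|\beta-b|+j|z-\sigma|\big)(t,\omega,y,u)
\]
are continuous in $(y,\beta,z)$. They increase to $\hat f:=\inf\{f:\ (b,\sigma)=(\beta,z)\}$, with $\inf\emptyset=\infty$. Proposition \ref{prop:stable} gives $q(f_j)\le c$, hence $q(\hat f)\le c$. Almost everywhere, $\nu_t$ is thus carried by the points $a$ such that $(\beta,\hat f)$ lies in the closed convex set $K(t,W,Y_t,Z_t)$. Consequently $(\nu_t(\beta),\nu_t(\hat f))$ lies in this set. Filippov's measurable selection lemma gives a progressive process $u$ such that
\[
b(t,Y_t,u_t)=\nu_t(\beta),\qquad\sigma(t,Y_t,u_t)=Z_t,\qquad f(t,Y_t,u_t)\le\nu_t(\hat f).
\]
This is a weak control with terminal law $q_T$ and running cost at most $c$. Both assertions follow.
\end{proof}

As an application, consider $k\le d$ stocks with bounded predictable drift $\vartheta$ and volatility matrix $\Sigma$, the latter having rank $k$. The proportions $\pi$ invested in the stocks must belong to a non-empty compact set $\Gamma\subset\R^k$. The wealth solves $dX_t=X_t\pi_t^\top(\vartheta_tdt+\Sigma_tdW_t)$, with $X_0>0$ given.

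\begin{Corollary}
Let $V:\Omega\times(0,\infty)\to\R$ be measurable, continuous in $x$, and such that $|V(\omega,x)|\le C(x^p+x^{-p})$ for some $C,p>0$. The supremum of $E[V(W,X_T)]$ over the $\Gamma$-valued strategies defined on all bases is attained. It equals the supremum over $\F$-predictable strategies.
\end{Corollary}

\begin{proof}
The process $Y=\log X$ has drift $b=\pi^\top\vartheta-\frac12|\Sigma^\top\pi|^2$ and volatility $\sigma=\Sigma^\top\pi$, which is one-to-one in $\pi$. The exponential moments of $Y_T$ are bounded uniformly in $\pi$. By Proposition \ref{prop:stable} the criterion is then continuous on $\Lc$, and Theorem \ref{thm:ctrl} applies.

Approximate the optimal system by the uniformly bounded processes $(\beta^n,Z^n)$ of Proposition \ref{prop:dens}. Let $\pi^n$ be an $\F$-predictable minimizer of $|\beta^n-b(\pi)|+|Z^n-\sigma(\pi)|$ over $\Gamma$. The minimum tends to $0$ in $\Hb_2$ by Proposition \ref{prop:stable}. Hence the terminal law under $\pi^n$ converges to the optimal one.
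\end{proof}

\subsection{Counterexamples}

In this subsection $d=1$. The first two examples show that weak solutions are needed in Theorem \ref{thm:ex}.

\begin{Example}[The martingale $M$ is needed]
Let $g=|z|$, $m\in(0,1)$, and $\Psi(y)=\1_{\{y\ge1\}}$ for $y\ge0$, with $\Psi=-\infty$ elsewhere. The price is $E[Y_T+\int_0^T|Z_t|dt]\ge m$. Equality holds if and only if $Z=0$ and $Y_T$ is a Bernoulli variable with mean $m$. A coin tossed at time $0$ achieves this, whereas no solution with $M=0$ does. A similar example is given in \cite{XXZ}.
\end{Example}

\begin{Example}[An initial randomization is not enough]
Let $g(y,z)$ be the distance from $(y,z)$ to $([0,\infty)\times\{1\})\cup((-\infty,0]\times\{-1\})$, and require $Y_T$ to be centered Gaussian with variance $T$. The price is $E\int_0^Tg(Y_t,Z_t)dt\ge0$. If it vanishes, then $|Z|=1$ and $T=E[Y_T^2]=T+E[M_T^2]$. Hence $M=0$, $Y$ is a Brownian motion, and $dY={\rm sign}(Y)dW$. The minimal solutions are therefore exactly the weak solutions of Tanaka's equation. For these, ${\rm sign}(Y_T)$ is independent of $W$ and $\Gc_0$.
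\end{Example}

The last example shows that Theorem \ref{thm:clo} extends neither to systems of BSDEs nor to laws on the path space.

\begin{Example}
Let $Z^n_t={\rm sign}\sin(nt)$, $Y^n=\int Z^ndW$ and $\bar Y^n=\int Z^ndt$. The pair $(Y^n,\bar Y^n)$ solves a two-dimensional BSDE with a linear driver, and $\bar Y^n\to0$ uniformly. A weak solution whose marginal is a limit point would satisfy $|Z|=1$ and $\bar Y=0$. This is impossible, because the drift of $\bar Y$ is $Z$. Moreover, the limit in law of $(W,Y^n)$ on the path space is a pair of independent Brownian motions. For such a pair $\int Zdt=\langle Y,W\rangle=0$, which again excludes $|Z|=1$.
\end{Example}

\section{Proof of Theorem \ref{thm:pur}}\label{S4}

Let $\mathfrak M$ be the set of the pairs $\q=(q,q_T)$ of measures on $[0,T]\times\Omega\times\R\times A$ and on $\Omega\times\R$ whose projections on $[0,T]\times\Omega$ and on $\Omega$ are $dt\otimes\P$ and $\P$. It is a Polish space. Set
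\[
\Kc_0:=\{(\q,r):\ \q\mbox{ is the marginal of a relaxed system},\ r\ge|\q|\},
\]
and let $\Kc$ be the closure of $\Kc_0$ in $\mathfrak M\times\R$. By Remark \ref{rem:mix} and \eqref{eq:size}, $\Kc$ is convex and the sets $\Kc\cap\{r\le R\}$ are compact. One can increase $r$ without leaving $\Kc$.

For $\q\in\mathfrak M$, we denote by $\kappa=\kappa(t,\omega,y;da)$ the conditional law of $a$ given $(t,\omega,y)$ under $q$. For a $q$-integrable map $\psi$, we set
\[
J_\psi(\q):=q(|\kappa(\psi)|)=\sup\big\{q(\vartheta\psi):\ \vartheta=\vartheta(t,\omega,y),\ |\vartheta|\le1\big\}.
\]
We say that $\q$ is \emph{pure} if $z$ is $q$-a.e.\ equal to a function of $(t,\omega,y)$. The core of the proof is the following statement.

\begin{Proposition}\label{prop:split}
If $(\q,r)\in\Kc$ and $\q$ is not pure, then $(\q,r)$ is the midpoint of two points $(\q^\pm,r^\pm)\in\Kc$ such that $\q^+\ne\q^-$.
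\end{Proposition}

We first prove a quantitative version of it for elliptic systems, with constants that do not depend on the ellipticity.

A relaxed system is \emph{regular} if $\nu$ is carried by a fixed ball and $\eps\le e\le1/\eps$ for some $\eps>0$. Likewise, a \emph{regular coefficient} is a pair $(\kappa,e)$ of predictable maps of $(t,\omega,y)$, where $\kappa$ is a probability on a fixed ball of $A$ and $\eps\le e\le1/\eps$. We associate to it the bounded maps
\[
b:=\kappa(\beta),\qquad\bar z:=\kappa(z),\qquad\alpha:=\kappa(|z|^2)+e,\qquad v:=\alpha-|\bar z|^2=\Var(\kappa)+e\ge\eps,
\]
and the equation
\begin{equation}\label{eq:F}
dF=\big(\tfrac12(\alpha F')'-bF'\big)dt-\bar zF'dW .
\end{equation}
The initial condition $F_0$ is always the distribution function of a square integrable law. Let $F_*$ be the distribution function of the uniform law on $[0,1]$. We call $F$ a solution if $F-F_*$ is a predictable element of $L^2([0,T]\times\Omega;H^1(\R))$, is continuous in $L^2(\R)$, and \eqref{eq:F} holds in $H^{-1}(\R)$. We write $\rho:=F'$.

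\begin{Lemma}\label{lem:filter}
Consider a regular system with marginal $\q$ and kernel $\kappa$. Let $e(t,W,Y_t)$ be the conditional expectation of $e_t$ given $(W,Y_t)$. Then $(\kappa,e)$ has a version that is a regular coefficient, and the conditional distribution function $F_t$ of $Y_t$ given $W$ solves \eqref{eq:F}. Moreover, for a constant $C_1$ that depends only on $T$,
\begin{equation}\label{eq:apriori}
2E\int_0^T\!\!\int v\rho^2\,dy\,dt+q(|\beta|)\le C_1(1+|\q|).
\end{equation}
\end{Lemma}

\begin{proof}
Since $W$ is a $\G$-Brownian motion, conditioning a $\Gc_t$-measurable variable on $W$ or on $W_{\cdot\wedge t}$ gives the same result. Hence $\kappa$, $e$ and the conditional law $\mu_t$ of $Y_t$ can be chosen predictable, and within the required bounds.

Apply It\^o's formula to a smooth function $f$ of $Y$ with bounded derivatives, and condition on $W$. The integral against $M$ disappears, because it is orthogonal to all the integrals against $W$. We obtain
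\[
d\mu_t(f)=\mu_t\big(bf'+\tfrac12\alpha f''\big)dt+\mu_t(\bar zf')dW_t .
\]
Let the subscript $\delta\le1$ denote the convolution in $y$ with a smooth probability density carried by $[-\delta,\delta]$. Then $H:=F_\delta-F_*$ satisfies $dH=(\frac12(\alpha\mu)_\delta'-(b\mu)_\delta)dt-(\bar z\mu)_\delta dW$, so that
\[
0\le E\|H_T\|^2=\|H_0\|^2+E\int_0^T\!\!\int\Big(-(\alpha\mu)_\delta(\mu_\delta-F_*')-2H(b\mu)_\delta+|(\bar z\mu)_\delta|^2\Big)dy\,dt .
\]
We have $|H|\le1$, $0\le F_*'\le1$ and $\|H_0\|^2\le E|Y_0|+2$. By Cauchy--Schwarz, $|(\bar z\mu)_\delta|^2\le\mu_\delta\,(|\bar z|^2\mu)_\delta$. Therefore
\[
E\int_0^T\!\!\int\mu_\delta\,(v\mu)_\delta\,dy\,dt\le E|Y_0|+2+E\int_0^T\mu_t(\alpha+2|b|)dt .
\]
By \eqref{eq:size}, the right-hand side is at most $C(1+|\q|)$. As $v\ge\eps$, it follows that $\mu$ has a density $\rho$ in $L^2(dt\,d\P\,dy)$. Letting $\delta\to0$ gives \eqref{eq:apriori} and \eqref{eq:F}. The continuous version is provided by Proposition \ref{prop:spde}.
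\end{proof}

\begin{Lemma}\label{lem:conv}
Let $F$ solve \eqref{eq:F} for some regular coefficient. Then each $F_t$ is a.s.\ a distribution function, and the pair $\q$ defined by $q:=dt\,\P(d\omega)\,\rho\,dy\,\kappa(da)$ and $q_T:=\P(d\omega)\,dF_T$ satisfies $(\q,|\q|)\in\Kc$.
\end{Lemma}

\begin{proof}
Let $(\kappa^\delta,e^\delta)$ be the convolution of $(\kappa,e)$ in $y$. It is a regular coefficient with the same bounds. The associated maps $b^\delta,\bar z^\delta,\alpha^\delta,v^\delta$ are Lipschitz in $y$ and converge a.e.\ to $b,\bar z,\alpha,v$. Let $B$ be a Brownian motion and let $Y_0$ have distribution function $F_0$, with $W,B,Y_0$ independent. The equation
\[
dY^\delta=b^\delta(t,Y^\delta)dt+\bar z^\delta(t,Y^\delta)dW+\sqrt{v^\delta(t,Y^\delta)}\,dB,\qquad Y_0^\delta=Y_0,
\]
defines a regular system with $\nu_t=\kappa^\delta(t,W,Y^\delta_t)$. By Lemma \ref{lem:filter}, its conditional distribution function $F^\delta$ solves \eqref{eq:F} with the coefficient $(\kappa^\delta,e^\delta)$. For $D:=F^\delta-F$, Proposition \ref{prop:spde} and the bound $v^\delta\ge\eps$ give
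\[
E\|D_t\|^2+\frac\eps2E\int_0^t\|D'_s\|^2ds\le CE\int_0^t\|D_s\|^2ds+CE\int_0^T\!\!\int\big|(b^\delta,\bar z^\delta,\alpha^\delta)-(b,\bar z,\alpha)\big|^2\rho^2\,dy\,ds .
\]
The last term tends to $0$ by dominated convergence. By Gronwall's lemma, $F^\delta_t-F_t\to0$ in $L^2(d\P\,dy)$ for each $t$, and $\rho^\delta\to\rho$ in $L^2(dt\,d\P\,dy)$.

Hence $F_t$ is non-decreasing, and it is a distribution function since $F_t-F_*\in L^2(\R)$. The probability densities $\rho^\delta$ then converge in $L^1$ as well, while $\kappa^\delta(f)\to\kappa(f)$ a.e.\ for each bounded continuous $f$. The marginals thus converge to $\q$. So do the sizes, because the controls are uniformly bounded and $Y^\delta_T-Y_0$ is bounded in $L^4$.
\end{proof}

The splitting depends on the following data:
\begin{itemize}
\item[-] a $1$-Lipschitz map $\varphi:\R^d\to[0,1]$, and a continuous map $\chi:\R\to[0,1]$ that vanishes outside $[-R,R]$;
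\item[-] bounded Lipschitz maps $\ell$ and $k$ on $[0,T]\times\Omega\times\R$, with $0\le k\le1$;
\item[-] an interval $I=[t_0,t_1]\subset[0,T]$ such that $L|I|\le1$, where $L$ is a Lipschitz constant of $\ell$;
\item[-] a number $s\in(0,1/2]$.
\end{itemize}
We set $\psi_1:=\1_I(t)(\beta-\ell)$ and $\psi_2:=\1_I(t)(\varphi(z)-k)$.

\begin{Lemma}\label{lem:split}
The marginal $\q$ of a regular system is the midpoint of two pairs $\q^\pm$ such that $(\q^\pm,|\q^\pm|)\in\Kc$ and
\begin{equation}\label{eq:gain}
q^+(\psi_2)-q(\psi_2)\ge s\Big(q(\chi\psi_2^2)-\sqrt{6R|I|\big(J_{\psi_1}(\q)+sC_1(1+|\q|)\big)}\Big)-2J_{\psi_2}(\q).
\end{equation}
\end{Lemma}

\begin{proof}
Let $(\kappa,e)$, $F$ and $\rho$ be given by Lemma \ref{lem:filter}, and set
\[
h(t,\omega,y,a):=\1_I(t)\chi(y)\big(\varphi(z)-\kappa(\varphi)\big).
\]
Then $|h|\le1$ and $\kappa(h)=0$.

\step1 {\sl An equation for the difference of the two halves.} Consider
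\begin{equation}\label{eq:G}
\begin{aligned}
dG&=\Big(\tfrac12\big(\alpha G'+\kappa(h|z|^2)\theta\big)'-bG'-\kappa(h\beta)\theta\Big)dt-\big(\bar zG'+\kappa(hz)\theta\big)dW,\\
\theta&:=s(\rho-|G'|)^+,\qquad G_0=0 .
\end{aligned}
\end{equation}
Since $\kappa(h)=0$, we have for all real numbers $p$ and $\tau$
\begin{align}
-\big(\alpha p+\kappa(h|z|^2)\tau\big)p+|\bar zp+\kappa(hz)\tau|^2
&=-vp^2-\kappa\big(h|z-\bar z|^2\big)\tau p+\big|\kappa\big(h(z-\bar z)\big)\big|^2\tau^2\nonumber\\
&\le v\big(-p^2+|\tau p|+\tau^2\big).\label{eq:quad}
\end{align}
The map $G'\mapsto\theta$ is $s$-Lipschitz. If $p$ is the difference of two values of $G'$ and $\tau$ is the corresponding difference of $\theta$, then \eqref{eq:quad} is at most $-(1-s-s^2)vp^2\le-\eps p^2/4$. The remaining terms of \eqref{eq:G} are of first order with bounded coefficients, and $\rho$ is square integrable. By Proposition \ref{prop:spde}, \eqref{eq:G} has a unique solution. It vanishes on $[0,t_0]$.

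\step2 {\sl The two halves belong to $\Kc$.} Set $F^\pm:=F\pm G$ and $\rho^\pm:=\rho\pm G'$. Where $\theta>0$, we have $\rho^\pm>0$ and $\theta\le s\rho^\pm$. We can thus define probability kernels by
\[
\kappa^\pm:=\Big(1\pm\frac{\theta h}{\rho^\pm}\Big)\kappa\ \mbox{ on }\{\theta>0\},\qquad\kappa^\pm:=\kappa\ \mbox{ elsewhere}.
\]
They satisfy $\rho^\pm\kappa^\pm=\rho^\pm\kappa\pm\theta h\kappa$. Combining \eqref{eq:F} and \eqref{eq:G}, we see that $F^\pm$ solves \eqref{eq:F} with the regular coefficient $(\kappa^\pm,e)$. Lemma \ref{lem:conv} provides pairs $\q^\pm$ with $(\q^\pm,|\q^\pm|)\in\Kc$, and their midpoint is $\q$. It also shows that $F^+$ and $F^-$ are distribution functions. Hence
\begin{equation}\label{eq:bounds}
|G|\le\tfrac12,\qquad|G'|\le\rho,\qquad\theta=s(\rho-|G'|)\le s\rho .
\end{equation}

\step3 {\sl The two halves do not separate on $I$.} By \eqref{eq:quad} and \eqref{eq:bounds}, for a.e.\ $t\in I$,
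\[
\frac d{dt}E\|G_t\|^2\le E\int\Big(-v|G'|^2+2sv\rho^2-2bGG'+s\kappa(|\beta|)\rho\Big)dy .
\]
The drift $b$ is only measurable, so we compare it with $\ell$:
\[
-2\int bGG'dy=\int\ell'G^2dy-2\int(b-\ell)GG'dy\le L\|G\|^2+\int|b-\ell|\rho\,dy .
\]
We multiply by $\exp(-L(t-t_0))$, which lies in $[1/3,1]$, and integrate over $I$. As $G_{t_0}=0$, \eqref{eq:apriori} gives
\begin{equation}\label{eq:diss}
E\int_I\int v|G'|^2\,dy\,dt\le3\big(J_{\psi_1}(\q)+sC_1(1+|\q|)\big).
\end{equation}

\step4 {\sl The two halves use different controls.} Let $w:=\kappa(\varphi^2)-\kappa(\varphi)^2$. We have $w\le1$, and $w\le\Var(\kappa)\le v$ because $\varphi$ is $1$-Lipschitz. Since $\kappa(h\psi_2)=\1_I\chi w$, \eqref{eq:bounds} implies
\begin{align*}
q^+(\psi_2)-q(\psi_2)&=E\int_I\int\big(G'\kappa(\psi_2)+\theta\chi w\big)dy\,dt\\
&\ge-J_{\psi_2}(\q)+s\,q(\1_I\chi w)-s\,E\int_I\int\chi w|G'|\,dy\,dt .
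\end{align*}
On $I$ we have $w=\kappa(\psi_2^2)-\kappa(\psi_2)^2\ge\kappa(\psi_2^2)-|\kappa(\psi_2)|$, so that $q(\1_I\chi w)\ge q(\chi\psi_2^2)-J_{\psi_2}(\q)$. Moreover $\chi w|G'|\le\1_{\{|y|\le R\}}\sqrt v\,|G'|$. The Cauchy--Schwarz inequality and \eqref{eq:diss} now give \eqref{eq:gain}.
\end{proof}

The functionals $J_\psi$ are not continuous. To pass to the limit in \eqref{eq:gain}, we need approximations whose kernels do not oscillate.

\begin{Lemma}\label{lem:prep}
Let $(\q,r)\in\Kc$. There are regular systems whose marginals $\q^n$ satisfy
\[
\q^n\to\q,\qquad\limsup_n|\q^n|\le r,\qquad\limsup_nJ_{\psi_i}(\q^n)\le J_{\psi_i}(\q),\quad i=1,2 .
\]
\end{Lemma}

\begin{proof}
\step1 Consider a relaxed system. Let $\nu^K$ be the image of $\nu$ when $\beta$ and $z$ are each projected on the ball of radius $K$, so that $\Var(\nu^K)\le\Var(\nu)$. Add an independent Brownian motion $B$ to the basis, and set, with $0/0:=0$,
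\[
M^K:=M_0+\int_0^\cdot\Big(\frac{\Var(\nu^K_t)+e_t\wedge K}{\Var(\nu_t)+e_t}\Big)^{1/2}dM_t+K^{-1/2}B .
\]
This defines regular systems, whose states converge in $\Sb_2$ as $K\to\infty$. Their marginals and sizes converge too. We can therefore find regular systems whose marginals $\q^n$ satisfy the first two requirements.

\step2 Fix $\eta>0$ and a smooth symmetric probability density $\gamma$ carried by $[-\eta,\eta]$. Add to $M$, hence to $Y$, an independent variable with density $\gamma$ that is known at time $0$. The new systems are regular. Their marginals $\q^{n,\eta}$ are within $C\eta$ of $\q^n$ in the bounded Lipschitz distance, and $|\q^{n,\eta}|\le|\q^n|+\eta^2$.

Let $\psi$ be $\psi_1$ or $\psi_2$. Let $u_n(t,\omega,y)$ be the density of the projection of the measure $\psi q^n$ on the variables $(t,\omega,y)$, after convolution in $y$ with $\gamma$. Define $u$ in the same way from $q$. Since $\psi$ is Lipschitz in $y$,
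\begin{equation}\label{eq:J}
J_\psi(\q^{n,\eta})\le\|u_n\|_{L^1}+C\eta,\qquad\|u\|_{L^1}\le J_\psi(\q),
\end{equation}
where the norms refer to $dt\,d\P\,dy$ and $C$ depends only on $\psi$ and $T$.

The sequence $(u_n)$ is bounded in $L^2$, because $\|u_n\|_{L^2}^2\le\|\gamma\|^2q^n(\psi^2)$. By Proposition \ref{prop:stable}, it converges weakly to $u$. The norms $\|yu_n\|_{L^1}$ are bounded as well. By Mazur's lemma, finite convex combinations of $(u_j)_{j\ge n}$ converge to $u$ in $L^2$, hence in $L^1$. The same weights can be used for $\psi_1$ and $\psi_2$. The corresponding mixtures are regular systems that still satisfy the first two requirements, and \eqref{eq:J} applies to them. We conclude by a diagonal argument as $\eta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:split}]
Let $\kappa$ be the kernel of $\q$. The maps $z\mapsto1\wedge|z-z_0|$, for rational $z_0$, separate points. As $\q$ is not pure, one of them, say $\varphi$, is such that $w:=\kappa(\varphi^2)-\kappa(\varphi)^2$ is not $q$-a.e.\ zero. Choose $\chi$ and $R$ such that $q(\chi w)>0$.

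Bounded Lipschitz maps are dense in $L^1$, so we can choose $\ell$ such that
\[
6RT\,q(|\kappa(\beta)-\ell|)<q(\chi w)^2 .
\]
Cut $[0,T]$ into finitely many intervals $I$ with $L|I|\le1$. By Cauchy--Schwarz,
\[
\sum_I\sqrt{6R|I|\,q(\1_I|\kappa(\beta)-\ell|)}<q(\chi w)=\sum_Iq(\1_I\chi w).
\]
One of these intervals therefore satisfies $\sqrt{6R|I|J_{\psi_1}(\q)}<q(\1_I\chi w)$. Choose $s$ so small that
\[
c:=q(\1_I\chi w)-\sqrt{6R|I|\big(J_{\psi_1}(\q)+sC_1(1+r)\big)}>0 .
\]
Finally, choose $k$ so close to $\kappa(\varphi)$ in $L^1(q)$ that $2J_{\psi_2}(\q)<sc$.

Apply Lemma \ref{lem:split} to the systems given by Lemma \ref{lem:prep}. We obtain pairs $\q^{n,\pm}$ with $|\q^{n,+}|+|\q^{n,-}|=2|\q^n|$. Along a subsequence, $(\q^{n,\pm},|\q^{n,\pm}|)$ converges to some $(\q^\pm,r^\pm)\in\Kc$. After increasing $r^+$ if needed, the midpoint of these two points is $(\q,r)$. Since $q(\chi\psi_2^2)\ge q(\1_I\chi w)$, passing to the limit in \eqref{eq:gain} gives
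\[
q^+(\psi_2)-q(\psi_2)\ge sc-2J_{\psi_2}(\q)>0 .
\]
Hence $\q^+\ne\q^-$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:pur}]
By assumption, $(\q,r)\in\Kc$ for some $r$. We write $x=(\q_x,r_x)$ for a generic point of $\Kc$.

\step1 {\sl $\q$ is an average of pure marginals.} We follow Herv\'e's proof of Choquet's theorem, see \cite{Ph}. Let $\Pi$ be the set of the probabilities $\pi$ on $\Kc$ such that $\int\q_x\,\pi(dx)=\q$ and $\int r_x\,\pi(dx)\le r$. It is non-empty, tight and closed, hence compact. Take continuous linear forms $l_j$ on $\mathfrak M$, bounded by $1$, that separate points. Let $\pi$ maximize $\int\sum_j2^{-j}l_j(\q_x)^2\,\pi(dx)$ over $\Pi$.

The set of the triples $(x,x^+,x^-)\in\Kc^3$ such that $2x=x^++x^-$ and $\q_{x^+}\ne\q_{x^-}$ is $\sigma$-compact. Let $S$ be its projection on the first coordinate. The Jankov--von Neumann theorem gives a universally measurable choice of $(x^+,x^-)$ on $S$. We set $x^\pm:=x$ outside $S$. The average of the images of $\pi$ by $x^+$ and $x^-$ belongs to $\Pi$. By strict convexity, it would be strictly better than $\pi$ if $\pi(S)>0$. Thus $\pi(S)=0$, and Proposition \ref{prop:split} shows that $\q_x$ is pure for $\pi$-a.e.\ $x$.

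Consequently, there is a Borel map $\zeta$ such that
\begin{equation}\label{eq:zeta}
z=\zeta(x,t,\omega,y)\qquad\pi(dx)q_x\mbox{-a.e.}
\end{equation}
Indeed, one can take for $\zeta$ the conditional mean of $z$ given $(x,t,\omega,y)$.

\step2 {\sl Approximation.} Since $\Kc_0$ is dense in $\Kc$, we can find probabilities $\pi_n\to\pi$, carried by countable subsets of $\Kc_0$, with $\int r_x\,\pi_n(dx)\le r+1$. Draw $U^n$ with law $\pi_n$ at time $0$, and run a relaxed system with marginal $\q_{U^n}$. This gives relaxed systems $(Y^n,\nu^n)$ with sizes at most $r+1$.

Let $\mathbb D$ be the set of the dyadic multiples of $T$ in $[0,T]$, and let $Q^n:=dt\,\delta_{Y^n_t}(dy)\,\nu^n_t(da)$. By \eqref{eq:size}, $E[Q^n(y^2+|a|^2)]$ and $E[\sup_t|Y^n_t|^2]$ are bounded. Along a subsequence,
\[
\big(U^n,W,Q^n,(Y^n_u)_{u\in\mathbb D}\big)\to\big(U,W,Q,(\bar Y_u)_{u\in\mathbb D}\big)\quad\mbox{in law.}
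\]
In the limit, $(W,\bar Y_T)$ has law $q_T$. The mean of the measure $\delta_U\otimes\delta_W\otimes Q$ is $\pi(dx)q_x$, up to the order of the variables.

\step3 {\sl The limit dynamics.} Let $\Gc^o_u$ be generated by $U$, $W_{\cdot\wedge u}$, the restriction of $Q$ to $[0,u]$, and the $\bar Y_{u'}$ with $u'\le u$. Let $\G$ be its usual augmentation. Set
\[
A_t:=Q(\1_{[0,t]}\beta),\qquad C_t:=Q(\1_{[0,t]}z),\qquad\bar X_u:=\bar Y_u-A_u .
\]
The second moment bounds give joint convergence in law of the corresponding quantities for $Q^n$. They also make $\bar X^n_u$ and $\bar X^n_uW_u-C^n_u$ uniformly integrable. Testing against bounded continuous functions of the past, we find that $W$ is a $\G$-Brownian motion and that $\bar X$ and $\bar XW-C$ are $(\Gc^o_u)$-martingales on $\mathbb D$.

Let $X$ be the c\`adl\`ag martingale $E[\bar X_T|\Gc_t]$. For $t<T$, $X_t$ is the $L^2$ limit of $\bar X_u$ as $u\downarrow t$ in $\mathbb D$. Hence $XW-C$ is a $\G$-martingale. Set $Y:=X+A$, so that $Y_T=\bar Y_T$.

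Let $t^j$ be the first multiple of $T2^{-j}$ strictly after $t$. Martingale increments are orthogonal and the drifts are bounded in $\Hb_2$, so that $E\int_0^T|Y^n_t-Y^n_{t^j}|^2dt\le C2^{-j}$ uniformly in $n$. Fatou's lemma gives
\[
E\int|y-\bar Y_{t^j}|^2\,Q(dt,dy,da)\le C2^{-j}.
\]
Since $\bar Y_{t^j}\to Y_t$ in $\Hb_2$, $Q$ is carried by the graph of $Y$. As $Q$ is adapted, we can write $Q=dt\,\delta_{Y_t}(dy)\,\nu_t(da)$ for a progressive process $\nu$. Set $y_o:=E[X_0]$ and
\[
M:=X-y_o-\int_0^\cdot\nu_t(z)dW_t .
\]
Then $M\in\Mb_2$, because $XW-C$ is a martingale. We have built a system with marginal $\q$.

\step4 {\sl The limit system is strict.} By \eqref{eq:zeta} and Step 2, the $z$-marginal of $\nu_t$ is a.e.\ the Dirac mass at $Z_t:=\nu_t(z)=\zeta(U,t,W,Y_t)$. The increments of $W$ after $t$ are independent of $\Gc_t$, hence
\[
Z_t=E[Z_t|U,W,Y_t]=E[Z_t|U,W_{\cdot\wedge t},Y_t]\quad\mbox{a.e.}
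\]
This gives the announced feedback form.
\end{proof}

\section{Appendix}

The first three statements below are known. We prove the last one.

\begin{Proposition}[\cite{JM}]\label{prop:stable}
If $\q^n\to\q$ in $\mathfrak M$, then $q^n(f)\to q(f)$ for every bounded Borel map $f$ that is continuous in $(y,a)$. The same holds for $q^n_T$. By uniform integrability, if the second moments in $(y,a)$ are bounded, it is enough that $|f|\le f_o+C(|y|+|a|)^{3/2}$ with $f_o(t,\omega)$ integrable.
\end{Proposition}

\begin{Proposition}[\cite{EPQ,BDHPS}]\label{prop:bsde}
On any basis, each square integrable terminal value determines a unique weak solution, the comparison principle holds, and the size is at most $C(1+E[Y_T^2])$. On the Wiener space, the solutions for the data $(\xi,g)$ and $(\tilde\xi,g-R)$, where $R\in\Hb_2$, satisfy
\[
\|Y-\tilde Y\|_{\Sb_{3/2}}+\|Z-\tilde Z\|_{\Hb_{3/2}}\le C\big(\|\xi-\tilde\xi\|_{L^{3/2}}+\|R\|_{L^{3/2}(dt\,d\P)}\big).
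\]
The constants depend only on $g$ and $T$.
\end{Proposition}

\begin{Proposition}[Krylov--Rozovskii, see {\cite[Theorems 4.2.4 and 4.2.5]{LR}}]\label{prop:spde}\ 
\begin{enumerate}
\item[(i)] Let $u$, ${\sf A}$ and ${\sf B}$ be predictable and square integrable on $[0,T]\times\Omega$, with values in $H^1(\R)$, $H^{-1}(\R)$ and $L^2(\R)^d$. If $du={\sf A}dt+{\sf B}dW$ and $u_0\in L^2(\R)$, then $u$ has a version that is continuous in $L^2(\R)$, and
\[
E\|u_t\|^2=\|u_0\|^2+E\int_0^t\big(2\langle{\sf A},u\rangle+\|{\sf B}\|^2\big)ds .
\]
\item[(ii)] Let ${\sf A}(t,\omega,\cdot):H^1\to H^{-1}$ and ${\sf B}(t,\omega,\cdot):H^1\to(L^2)^d$ be predictable and uniformly Lipschitz, with ${\sf A}(0)$ and ${\sf B}(0)$ square integrable. Assume that, for some $c,C>0$,
\[
2\langle{\sf A}(u)-{\sf A}(\tilde u),u-\tilde u\rangle+\|{\sf B}(u)-{\sf B}(\tilde u)\|^2\le-c\|u'-\tilde u'\|^2+C\|u-\tilde u\|^2 .
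\]
Then $du={\sf A}(u)dt+{\sf B}(u)dW$, $u_0=0$, has a unique solution in the class of (i).
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{prop:dens}
Let $\q$ be the marginal of a system with $\nu_t=\delta_{(\beta_t,Z_t)}$. There are $\F$-predictable processes $(\beta^n,Z^n)$ on the Wiener space such that the systems $Y^n=y_o+\int\beta^ndt+\int Z^ndW$ have marginals converging to $\q$ and sizes at most $C|\q|+1$, where $C$ depends only on $T$. If $M=0$ and $(\beta,Z)$ is bounded, then $(\beta^n,Z^n)$ is uniformly bounded.
\end{Proposition}

\begin{proof}
\step1 Let $h=T/N$ and $t_j=jh$. On $[t_j,t_{j+1})$, replace $(\beta,Z)$ by its average $(\beta_j,Z_j)$ over the preceding interval (zero if $j=0$), and replace $M$ by $M_{t_j}$. We keep $M_T$. As $N\to\infty$, the controls and the states converge in $\Hb_2$ and the terminal values converge in $L^2$. It is thus enough to treat a system of this form.

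Its state is an explicit function of $W$ and of the variables $S_j:=(\beta_j,Z_j,D_j)$, $0\le j\le N$. Here $D_0:=M_0$, $D_j:=M_{t_j}-M_{t_{j-1}}$ and $(\beta_N,Z_N):=0$. As $S_0,\dots,S_j$ are $\Gc_{t_j}$-measurable, the conditional law of $S_j$ given $(W,S_0,\dots,S_{j-1})$ depends on $W$ only through $W_{\cdot\wedge t_j}$. The law of $(W,S)$ is therefore reproduced by a recursion
\begin{equation}\label{eq:rec}
S_j=f_j(W_{\cdot\wedge t_j},S_0,\dots,S_{j-1},V_j),
\end{equation}
with Borel maps $f_j$ and independent uniform variables $V_j$ that are independent of $W$.

Moreover $E[D_j|W,S_0,\dots,S_{j-1}]=0$. For $j=0$, this holds because $\Gc_0$ is independent of $W$. For $j\ge1$, a square integrable function of $(W,S_0,\dots,S_{j-1})$ is the sum of a $\Gc_{t_{j-1}}$-measurable variable and of an integral against $W$ on $[t_{j-1},T]$. Both are orthogonal to $D_j$.

\step2 On the Wiener space, cut $[0,T]$ into $N+1$ short intervals of length $\delta$ that alternate with $N$ long intervals of equal length $h'$. Concatenate the increments of $W$ on the long intervals, and rescale them into a Brownian motion $\hat W$ on $[0,T]$. Build $V_j$ from the increment of $W$ on the $j$-th short interval. Define $\hat S$ by \eqref{eq:rec} with $\hat W$ in place of $W$. Then $(\hat W,\hat S)$ has the law of $(W,S)$, and $\hat S_j$ is known at the end of the $j$-th short interval. Let $\hat Y$ be the associated state.

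On the $j$-th long interval, we use the drift $\hat\beta_jh/h'$ and the integrand $\hat Z_j\sqrt{h/h'}$. On the $j$-th short interval, we use no drift and the integrand that represents $\hat D_j$. This is possible because $\hat D_j$ is centered given the beginning of this interval.

The resulting state equals $\hat Y_T$ at time $T$. On the long intervals it equals $\hat Y$, up to a time change that tends uniformly to the identity as $\delta\to0$. In addition, $h'\to h$ and $\hat W\to W$ uniformly. The marginals therefore converge as $\delta\to0$. The short intervals add $E[M_T^2]$ to the size, so the bound on the sizes follows from \eqref{eq:size}. If $M=0$, the controls vanish on these intervals, which proves the last assertion.
\end{proof}

\end{document}
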